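\documentclass{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Kyp}{\mathbb{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\SBim}{SBim}
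\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[The parabolic $K$-motivic Hecke category via coinduction]
{A Short Proof of the Soergel Description of the Parabolic $K$-motivic Hecke Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhardt and Eteve showed that the parabolic $K$-motivic Hecke category of a
possibly disconnected Kac--Moody group is equivalent to the category of bounded
complexes of singular $K$-theory Soergel bimodules. We give a short proof of
this theorem. Equivariant $K$-theory turns the adjoint triple
$\pi^*\dashv\pi_*\dashv\pi^!$ of a change of parabolic into induction,
restriction and coinduction of modules, and one inductive argument then gives
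both formality and the Erweiterungssatz. The proof uses neither the Borel case
nor rigidity, Verdier duality or weight structures. Monoidality is deduced at
the end.
\end{abstract}
\maketitle

\section{Introduction}
Fix a Kac--Moody group $G$, not necessarily connected, with Borel subgroup $B$
and maximal torus $T$. For standard parabolic subgroups $P,Q$ of finite type,
Eberhardt and Eteve \cite{EE25} introduced the \emph{parabolic $K$-motivic Hecke
category}
\[
\Hh_{P,Q}\subset\DK(P\bs G/Q)
\]
and described it by the category $\SBim_{P,Q}$ of singular $K$-theory Soergel
bimodules. The purpose of this article is to give a simpler proof of their
description. Call a parabolic \emph{admissible} if its Levi factor has simply
connected derived group.

\begin{theorem*}[Theorems \ref{thm:equivalence} and \ref{thm:monoidal}]
Suppose that the simple roots of $G$ are linearly independent and that the
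minimal parabolics are admissible. For admissible $P$ and $Q$, the functor
$\Kyp=\Hom(\un,-)$ identifies the pure objects of $\Hh_{P,Q}$ with
$\SBim_{P,Q}$, and this identification extends to an equivalence
\[
\Hh_{P,Q}\xrightarrow{\ \sim\ }\Ch^b(\SBim_{P,Q}).
\]
These equivalences respect convolution and the grading by $\pi_0(G)$.
\end{theorem*}

Here pure objects and Soergel bimodules are built from admissible parabolics.
In \cite{EE25} every parabolic is taken to be admissible (see the beginning of
\cite[\S4.3]{EE25}), and then the statement above is the main theorem of that
paper. The connected case with $P=Q=B$ is due to \cite{Ebe24a,EE24}, and a
version for Borel-equivariant motives is in \cite{SVW18}.

We now recall the known proof, outline ours, and comment on the hypothesis.

\subsection{Earlier proofs}
The proof in \cite{EE25} first shows that the total Hecke category is rigid,
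using Verdier duality and the formalism of Boyarchenko--Drinfeld \cite{BD13}.
It obtains formality from pointwise purity and a weight structure. It then shows
that $\Kyp$ is monoidal, which requires pushforwards along non-representable
maps. Finally, rigidity and monoidality reduce full faithfulness to the Borel
case \cite[Theorem 4.22]{EE24}.

The Erweiterungssatz originates in \cite{Soe90}. The idea of proving it by
moving functors across a $\Hom$ until one argument is supported on a point is
well known; see \cite[Proposition III.6.11]{SVW18}, \cite{EE24} and
\cite[Theorem 7.2.1]{LR22}. We use this idea too. Its difficult part is to check
that the adjunctions for sheaves match those for bimodules. In the proof above,
rigidity and monoidality serve this purpose.

\subsection{Induction, restriction and coinduction}
Keep $P$ fixed, and consider the projection $\pi\colon P\bs G/Q\to P\bs G/Q'$
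for $Q\subset Q'$. It is smooth and proper, so there are adjunctions
$\pi^*\dashv\pi_*\dashv\pi^!$. The inclusion of representation rings
$R_{Q'}\subset R_Q$ gives adjunctions $\Ind\dashv\Res\dashv\Coind$.
Tautologically $\Kyp\pi_*=\Res\Kyp$, so the unit and counit define maps
\[
\Ind\Kyp(N)\longrightarrow\Kyp(\pi^*N)
\qquad\text{and}\qquad
\Kyp(\pi^!N)\longrightarrow\Coind\Kyp(N).
\]
They are compatible with the adjunctions by construction. Both are bijective,
because $\pi_*\un$ is a free sum of copies of $\un$ indexed by a basis of $R_Q$
over $R_{Q'}$ (Lemma \ref{lem:K}). We never have to identify $\Coind$ with
$\Ind$, so there are no traces or dualities to compare.

We then prove, for $M$ pure and $N$ filtered by costandard objects, that
\[
\Map(M,N)\simeq\Hom(\Kyp M,\Kyp N)
\]
(Theorem \ref{thm:erweiterung}). This one statement contains both formality and
full faithfulness. The two adjunctions reduce it to the case where $M$ is the
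skyscraper at the base point of $G/P$. That case follows from a localization
triangle and Galois theory, without passing to the Borel subgroup.

Apart from the six functor formalism and the Bruhat decomposition, we use two
classical theorems on representation rings, stated in Section
\ref{sec:classifying}, and two general properties of $\Ch^b$, stated in Section
\ref{sec:equivalence}. No result on Hecke categories from \cite{Ebe24a,EE24,EE25}
is used.

\subsection{The hypothesis}
All parabolics are admissible if the simple coroots are linearly independent and
$\pi_1(G^\circ)$ is free. The introduction of \cite{EE25} mentions only the
second condition. Remark \ref{rem:hypothesis} shows that this alone does not
suffice, and that the theorem as formulated in \cite[\S5.8]{EE25} forces all
parabolics to be admissible. So our hypothesis loses no case of that theorem. It
also covers $G=L\mathring G\rtimes\Gm$ with $P=Q=L^+\mathring G\rtimes\Gm$ for
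every simple, simply connected $\mathring G$, although such a $G$ may have
inadmissible parabolics.

\subsection{Notations and conventions}
The ground field $k$ is algebraically closed of characteristic zero. In a stable
$\infty$-category, $\Map$ is the mapping spectrum and $\Hom=\pi_0\Map$. A
spectrum is \emph{discrete} if $\pi_i=0$ for all $i\neq0$. A \emph{thick}
subcategory is a full stable subcategory closed under summands. For an additive
category $\Aa$, we write $\Ch^b(\Aa)$ for the stable $\infty$-category of
bounded complexes up to homotopy. The representation ring of a group $H$ is
$R_H$, and $R=R_T$.

\section{Categories of $K$-motives}

\subsection{Reduced $K$-motives}
Let $\Xx=Y/H$, where $H$ is a linear algebraic group and $Y$ is an
$H$-quasi-projective variety. The category $\DK(\Xx)$ of reduced $K$-motives is
obtained from $\mathrm{KGL}$-modules in Hoyois' stable motivic homotopy category
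\cite{Hoy17,Hoy20} by extending scalars along $K(k)\to K_0(k)=\Z$; see
\cite[\S2]{Ebe24b} and \cite[\S3]{EE24}. Its unit object is $\un$. We need the
following properties of this formalism.
\begin{enumerate}
\item[(K1)] There are six functors, with $f_!$ and $f^!$ defined for
quasi-projective $f$. They satisfy base change, the projection formula and
localization, and $f_!=f_*$ for proper $f$.
\item[(K2)] If $f$ is smooth and quasi-projective, then $f^!\cong f^*$. If $f$
is a composite of affine bundles, then $f_*\un\cong\un\cong f_!\un$.
\item[(K3)] If $Y$ is smooth with finitely many $H$-orbits, then
$\Map(\un,\un)$ is discrete and $\End(\un)=K_0(\Xx)$. For any smooth $\Xx$ there
is a ring map $K_0(\Xx)\to\End(\un)$, compatible with pullback.
\end{enumerate}
To see (K3), recall that $\Map(\un,\un)=K(\Xx)\otimes_{K(k)}\Z$ for smooth
$\Xx$. If there are finitely many orbits, localization and d\'evissage present
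$K(\Xx)$ as an iterated extension of free $K(k)$-modules with generators in
degree zero. The extensions split because $K(k)$ is connective. Compare
\cite[\S3.1]{Ebe24b}.

\subsection{Classifying stacks}\label{sec:classifying}
A linear algebraic group is \emph{admissible} if it is connected and its
reductive quotient has simply connected derived group. Levi subgroups of an
admissible reductive group are admissible. For an admissible group $H$ with
Borel subgroup $B_H$, the following facts are classical.
\begin{enumerate}
\item[(R1)] If $H'\subset H$ is a closed connected subgroup of maximal rank,
then $R_{H'}$ is a free $R_H$-module of finite rank (Pittie--Steinberg,
\cite[Theorem 1.1]{Ste75}).
\item[(R2)] The product of the two pullbacks is a bijection
\[
R_{B_H}\otimes_{R_H}R_{B_H}\longrightarrow K_0(B_H\bs H/B_H)
\]
(the K\"unneth theorem \cite{McL79}, \cite[1.6]{KL87}; in this form it is
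\cite[Proposition 4.1]{Mer97} applied to $H/B_H$).
\end{enumerate}
The references treat reductive groups. By homotopy invariance, unipotent
radicals do not affect any of these rings.

A version of the next result is obtained in \cite[\S2.2]{EE25} from the
Kazhdan--Lusztig decomposition of the diagonal. We give a different argument.

\begin{proposition}\label{prop:free}
Let $H'\subset H$ be admissible groups with a common maximal torus $T$, and let
$p\colon\pt/H'\to\pt/H$ be the induced map.
\begin{enumerate}
\item There are $m,n\geq1$ with
$(p_*\un)^{\oplus m}\cong\un^{\oplus n}\cong(p_!\un)^{\oplus m}$.
\item Every basis $b_1,\dots,b_r$ of the $R_H$-module $R_{H'}=\Hom(\un,p_*\un)$
defines an isomorphism $\un^{\oplus r}\to p_*\un$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $B_H\supset T$ and let $q\colon\pt/B_H\to\pt/H$. This map is smooth and
proper. By (R1) we can choose a basis of $R_{B_H}$ over $R_H$. It defines a map
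$\phi\colon\un^{\oplus n}\to q_*\un$, with cone $C$ say. By (K3) we have
$\Map(\un,C)=0$. Next,
\[
\Map(q_*\un,C)=\Map(\un,q^!C)\cong\Map(\un,q^*C).
\]
By base change and (K3), $\Map(\un,q^*\phi)$ is the map
$R_{B_H}^{\oplus n}\to K_0(B_H\bs H/B_H)$ of (R2), written in the chosen basis.
Hence $\Map(q_*\un,C)=0$ too. It follows that $\Map(C,C)=0$, so $\phi$ is an
isomorphism.

The map $\pt/T\to\pt/B_H$ is a composite of affine bundles. By (K2), the map
$t\colon\pt/T\to\pt/H$ therefore satisfies
$t_*\un\cong\un^{\oplus n}\cong t_!\un$. In the same way
$t'\colon\pt/T\to\pt/H'$ satisfies $t'_*\un\cong\un^{\oplus m}\cong t'_!\un$.
Since $t=pt'$, this proves (1).

The cone of the map in (2) lies in the thick subcategory generated by $\un$, by
(1). It is killed by $\Map(\un,-)$, by (K3). So it is zero.
\end{proof}

\section{Kac--Moody groups and their flag varieties}

\subsection{The group}
We use the setting of \cite[\S3]{EE25}; see \cite{Kum02} for background. The
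identity component $G^\circ$ is the Kac--Moody group of a root datum with
character lattice $X$, and $\Gamma=\pi_0(G)$ is discrete. By conjugacy of Borel
pairs, each component $G^\gamma$ contains an element $\dot\gamma$ normalizing
$B$ and $T$, unique up to $T$. Thus $W=N_G(T)/T$ equals $W^\circ\rtimes\Gamma$,
where $W^\circ$ is the Weyl group of $G^\circ$. We write $\dot w$ for a lift of
$w\in W$.

A \emph{parabolic} is a standard parabolic subgroup $P=L_P\ltimes U_P$ of
$G^\circ$ of finite type. Its Weyl group $W_P$ is finite, and $R_P=R^{W_P}$. It
is \emph{admissible} if $L_P$ is. We make two assumptions.
\begin{enumerate}
\item[(A1)] The simple roots are linearly independent. In particular $W^\circ$
acts faithfully on $X$.
\item[(A2)] For each simple reflection $s$, the parabolic $P_s=B\cup B\dot sB$
is admissible. Equivalently, the simple coroots are primitive.
\end{enumerate}
\emph{From now on all parabolics are admissible}, except in Remark
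\ref{rem:hypothesis}. This class is stable under conjugation by $\dot\gamma$ and
under passing to smaller parabolics.

\subsection{Orbits}
The $P$-orbits on $G/Q$ are the sets $O^Q_w=P\dot wQ/Q$, indexed by
$W_P\bs W/W_Q$. A closed union of finitely many orbits is called
\emph{bounded}. It is a projective variety, on which $P$ acts through a
finite-dimensional quotient by a subgroup of $U_P$.

The category $\DK(P\bs G/Q)$ is assembled from these finite type quotient stacks
\cite[\S3.4]{EE24}. We only consider objects with bounded support. Each argument
below involves finitely many of them, and so takes place on stacks of finite
type. We continue to write $P$ for a sufficiently large finite-dimensional
quotient of $P$.

\begin{lemma}\label{lem:stabilizer}
We have $P\bs O^Q_w=\pt/H$, where $H=P\cap\dot wQ\dot w^{-1}$ is admissible with
maximal torus $T$.
\end{lemma}

\begin{proof}
The solvable group $L_P\cap\dot wB\dot w^{-1}$ contains $T$ and one of each pair
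of opposite root subgroups of $L_P$. So it is a Borel subgroup of $L_P$, and the
image of $H$ in $L_P$ is parabolic. The kernel $H\cap U_P$ is unipotent, hence
connected. Therefore $H$ is connected, and its reductive quotient is isomorphic
to a Levi subgroup of $L_P$.
\end{proof}

\subsection{Arrows}
The following notion treats inclusions of parabolics and translations between
components at the same time. An \emph{arrow} $a\colon Q\to Q'$ is an element
$\gamma\in\Gamma$ with $\dot\gamma^{-1}Q\dot\gamma\subset Q'$. It determines an
embedding $Q\to Q'$, a ring map $R_{Q'}\to R_Q$ given by $f\mapsto\gamma(f)$,
and a smooth projective map
\[
\pi=\pi_a\colon P\bs G/Q\longrightarrow P\bs G/Q',\qquad g\longmapsto g\dot\gamma .
\]
The map $\pi$ sends $O^Q_w$ onto $O^{Q'}_{w\gamma}$ and fits into a Cartesian
square
\begin{equation}\label{eq:square}
\begin{tikzcd}
P\bs G/Q \arrow[r] \arrow[d,"\pi"'] & \pt/(P\times Q) \arrow[d,"p"]\\
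P\bs G/Q' \arrow[r] & \pt/(P\times Q').
\end{tikzcd}
\end{equation}
Over a bounded subset of $G/Q'$ we may replace, in the right column, $Q'$ by
$L_{Q'}$ and $Q$ by its image in $L_{Q'}$. The square stays Cartesian, the
representation rings do not change, and $p$ becomes a map as in Proposition
\ref{prop:free}.

\section{Singular $K$-theory Soergel bimodules}

Let $\Bim_{P,Q}$ be the category of $\Gamma$-graded $(R_P,R_Q)$-bimodules and
degree-preserving maps. Both rings sit in the neutral degree. An arrow
$a\colon Q\to Q'$ with underlying element $\gamma$ gives a functor
\[
\Res_a\colon\Bim_{P,Q}\longrightarrow\Bim_{P,Q'},
\]
which restricts the right action along $R_{Q'}\to R_Q$ and multiplies degrees by
$\gamma$ on the right. Its left and right adjoints are
\[
\Ind_a=-\otimes_{R_{Q'}}R_Q
\qquad\text{and}\qquad
\Coind_a=\Hom_{R_{Q'}}(R_Q,-),
\]
with degrees multiplied by $\gamma^{-1}$.

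\begin{definition}
For fixed $P$, the categories $\SBim_{P,Q}\subset\Bim_{P,Q}$ of \emph{singular
$K$-theory Soergel bimodules} form the smallest family of full subcategories
that contains $R_P\in\Bim_{P,P}$ and is stable under finite direct sums,
summands, and all functors $\Res_a$ and $\Ind_a$.
\end{definition}

For connected $G$, these are the summands of finite sums of the bimodules
\[
R_P\otimes_{R_{Q_1}}R_{P_1}\otimes_{R_{Q_2}}\cdots\otimes_{R_{Q_n}}R_Q ,
\]
the $K$-theoretic counterparts of those in \cite{Wil11}. Proposition
\ref{prop:comparison} shows that the definition agrees with that of \cite{EE25}
for all $G$.

\section{Soergel description of the Hecke category}

The parabolic $P$ is fixed until Section \ref{sec:convolution}.

\subsection{Hecke categories and pure objects}
Let $i_w\colon P\bs O^Q_w\to P\bs G/Q$ be the inclusion. Put
$\Delta^Q_w=i_{w,!}\un$ and $\nabla^Q_w=i_{w,*}\un$. The orbit $O^P_e$ is a
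closed point, and we write $\delta=\delta_P=\Delta^P_e=\nabla^P_e$.

\begin{definition}
We define three full subcategories of $\DK(P\bs G/Q)$.
\begin{enumerate}
\item The \emph{Hecke category} $\Hh_{P,Q}$ is the thick subcategory generated
by the objects $\Delta^Q_w$.
\item The category $\Ff_{P,Q}$ is the closure of the objects $\nabla^Q_w$ under
extensions and summands. No shifts are allowed.
\item The categories $\Hh^\pure_{P,Q}$ of \emph{pure} objects form the smallest
family that contains $\delta$ and is stable under finite direct sums, summands,
and all functors $\pi_{a,*}$ and $\pi_a^*$.
\end{enumerate}
\end{definition}

\subsection{Changing the parabolic}
The next lemma parallels \cite[\S5.2]{EE25}.

\begin{lemma}\label{lem:strata}
Let $a\colon Q\to Q'$ be an arrow with underlying element $\gamma$, let
$\pi=\pi_a$, and let $w\in W$.
\begin{enumerate}
\item There are $m,n\geq1$ with
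$(\pi_*\Delta^Q_w)^{\oplus m}\cong(\Delta^{Q'}_{w\gamma})^{\oplus n}$.
\item The object $\pi^*\Delta^{Q'}_w$ is an iterated extension of objects
$\Delta^Q_v$, one for each orbit $O^Q_v$ in $\pi^{-1}(O^{Q'}_w)$.
\end{enumerate}
Both statements also hold with $\nabla$ in place of $\Delta$. In particular,
$\pi_*$ and $\pi^*\cong\pi^!$ preserve the families $\Hh$ and $\Ff$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:stabilizer}, the map
$p\colon P\bs O^Q_w\to P\bs O^{Q'}_{w\gamma}$ is of the kind considered in
Proposition \ref{prop:free}. As $\pi_*=\pi_!$, we have
$\pi_*\Delta^Q_w=i_{w\gamma,!}\,p_!\un$ and
$\pi_*\nabla^Q_w=i_{w\gamma,*}\,p_*\un$. Now apply Proposition
\ref{prop:free}(1).

(2) Let $h\colon\Yy\to P\bs G/Q$ be the inclusion of the preimage of
$P\bs O^{Q'}_w$. Base change and (K2) give $\pi^*\Delta^{Q'}_w=h_!\un$ and
$\pi^!\nabla^{Q'}_w\cong h_*\un$. Let $u$ run through the inclusions of the
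orbits in $\Yy$. By localization, $\un_\Yy$ is an iterated extension of the
objects $u_!u^*\un$, and also of the objects $u_*u^!\un$. Clearly $u^*\un=\un$.
If $f\colon\Yy\to\pt/P$ is the structure map, then $f$ and $fu$ are smooth, so
$u^!\un\cong u^!f^!\un\cong\un$ by (K2).
\end{proof}

\begin{proposition}\label{prop:generation}
Pure objects lie in $\Ff_{P,Q}$, and the thick subcategory they generate is
$\Hh_{P,Q}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:strata}, pure objects lie in $\Ff_{P,Q}$ and in $\Hh_{P,Q}$.
Let $\Tt_Q$ be the thick subcategory generated by $\Hh^\pure_{P,Q}$. The family
$\Tt$ is stable under all $\pi_*$ and $\pi^*$. By Lemma \ref{lem:strata}(1), it
suffices to show that $\Delta^B_w\in\Tt_B$ for all $w$.

Since $P/B$ is a single $P$-orbit, $\Delta^B_e$ is the pullback of $\delta$.
Translating it along the arrows $B\to B$ gives $\Delta^B_\gamma\in\Tt_B$ for all
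$\gamma\in\Gamma$. Now suppose that $\Delta^B_w\in\Tt_B$, and let $s$ be a
simple reflection. By (A2) we may use the inclusion $B\subset P_s$ as an arrow.
Lemma \ref{lem:strata}(1) gives $\Delta^{P_s}_w\in\Tt_{P_s}$, so
$\pi^*\Delta^{P_s}_w\in\Tt_B$. The preimage of $O^{P_s}_w$ is
$O^B_w\cup O^B_{ws}$. Either these two orbits coincide, or
$\pi^*\Delta^{P_s}_w$ is an extension of $\Delta^B_w$ and $\Delta^B_{ws}$ in
some order. In both cases $\Delta^B_{ws}\in\Tt_B$. Every element of $W$ has the
form $\gamma s_1\cdots s_n$, so we are done.
\end{proof}

\subsection{The functor $\Kyp$}
For $M\in\DK(P\bs G/Q)$, we compute $\Map(\un,M)$ on any bounded subset that
supports $M$. By adjunction the choice does not matter. Put
\[
\Kyp(M)=\Hom(\un,M)\in\Bim_{P,Q}.
\]
The grading comes from the components of $G$. The ring
$R_P\otimes R_Q=R_{P\times Q}$ maps to $\End(\un)$ by pullback from
$\pt/(P\times Q)$, and it acts on $\Kyp(M)$ by precomposition. For example,
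$\Kyp(\delta)=R_P$.

Let $\pi=\pi_a$ for an arrow $a\colon Q\to Q'$. We omit $a$ from the notation.
Since $\pi^*\un=\un$, adjunction gives a natural identification
\[
\Kyp(\pi_*M)=\Res\Kyp(M).
\]
For $N\in\DK(P\bs G/Q')$, the unit $\eta\colon N\to\pi_*\pi^*N$ and the counit
$\varepsilon\colon\pi_*\pi^!N\to N$ therefore induce maps
\[
\Kyp(\eta)\colon\Kyp(N)\to\Res\Kyp(\pi^*N),
\qquad
\Kyp(\varepsilon)\colon\Res\Kyp(\pi^!N)\to\Kyp(N).
\]

\begin{lemma}\label{lem:K}
The maps adjoint to $\Kyp(\eta)$ and $\Kyp(\varepsilon)$ are isomorphisms
\[
\Ind\Kyp(N)\xrightarrow{\ \sim\ }\Kyp(\pi^*N)
\qquad\text{and}\qquad
\Kyp(\pi^!N)\xrightarrow{\ \sim\ }\Coind\Kyp(N).
\]
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_r$ of $R_Q$ over $R_{Q'}$. It is also a basis of
$R_{P\times Q}$ over $R_{P\times Q'}$. Let $\beta_i\colon\un\to\pi_*\un$ be
adjoint to $b_i\in\End(\un)$. By Proposition \ref{prop:free}(2) and proper base
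change in \eqref{eq:square}, the $\beta_i$ form an isomorphism
$\un^{\oplus r}\to\pi_*\un$. The projection formula and adjunction now give
bijections
\begin{align*}
\Kyp(N)^{\oplus r}&\xrightarrow{\ \sim\ }\Hom(\un,\pi_*\un\otimes N)=\Kyp(\pi^*N),
& (x_i)&\longmapsto\textstyle\sum_i\pi^*(x_i)\,b_i,\\
\Kyp(\pi^!N)&=\Hom(\pi_*\un,N)\xrightarrow{\ \sim\ }\Kyp(N)^{\oplus r},
& y&\longmapsto\big(\Kyp(\varepsilon)(y\,b_i)\big)_i .
\end{align*}
The first formula holds because $\beta_i\otimes x$ is adjoint to
$\pi^*(x)\circ b_i$. The second holds because $\pi_*(y)\circ\beta_i$ is adjoint
to $y\circ b_i$. These are the two maps of the lemma, written in the basis
$(b_i)$.
\end{proof}

\subsection{The Erweiterungssatz}

\begin{theorem}\label{thm:erweiterung}
Let $M\in\Hh^\pure_{P,Q}$ and $N\in\Ff_{P,Q}$. Then $\Map(M,N)$ is discrete, and
\[
\Kyp\colon\Hom(M,N)\longrightarrow\Hom_{\Bim_{P,Q}}(\Kyp M,\Kyp N)
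\]
is bijective.
\end{theorem}

\begin{proof}
Call $M$ \emph{good} if the conclusion holds for all $N$ in the corresponding
category $\Ff$. Sums and summands of good objects are good. It remains to show
that $\delta$ is good and that $\pi^*$ and $\pi_*$ preserve good objects.

\emph{Step 1: the costandard objects on $G/P$.} By Lemma \ref{lem:stabilizer}
and (K3), $\Map(\un,\nabla^P_w)$ is discrete and equal to $R_H\subset R$, where
$H=P\cap\dot wP\dot w^{-1}$. We claim that
\begin{equation}\label{eq:vanishing}
\Hom(R_P,\Kyp\nabla^P_w)=0\qquad\text{for }w\notin W_P.
\end{equation}
If $w\notin W^\circ$, this holds for degree reasons. Let $w\in W^\circ$. An
element $f\in R_P$ acts on $R_H$ by $f$ from the left and by $w(f)$ from the
right. Since $R$ is a domain, a nonzero map $R_P\to R_H$ forces $w(f)=f$ for all
$f\in R_P$. Then $w$ fixes $\Frac(R_P)=\Frac(R)^{W_P}$. By Galois theory, $w$
acts on $R$ as an element of $W_P$, and so $w\in W_P$ by (A1). This proves
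\eqref{eq:vanishing}.

\emph{Step 2: the object $\delta$ is good.} Let $N\in\Ff_{P,P}$. Let
$i\colon\pt/P\to P\bs G/P$ be the base point and $j$ its open complement.
Consider the triangle
\[
N'=i_*i^!N\longrightarrow N\longrightarrow j_*j^*N=N''.
\]
The exact functor $i_*i^!$ fixes $\nabla^P_e$ and kills the other $\nabla^P_w$,
while $j_*j^*$ does the opposite. So $N'$ is built from $\nabla^P_e$ by
extensions and summands, and $N''$ is built in the same way from the
$\nabla^P_w$ with $w\notin W_P$.

By Step 1, $\Map(\un,-)$ is discrete on $\Ff_{P,P}$. Hence $\Kyp$ turns
extensions in $\Ff_{P,P}$ into short exact sequences. By \eqref{eq:vanishing}
and left exactness of $\Hom$, we get $\Hom(R_P,\Kyp N'')=0$, and therefore
\[
\Hom(R_P,\Kyp N)=\Hom(R_P,\Kyp N')=\Kyp N'.
\]
The last identification is evaluation at $1$. It holds because the two actions
of $R_P$ agree at the base point. On the other hand,
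\[
\Map(\delta,N)=\Map(\un,i^!N)=\Map(\un,N').
\]
This spectrum is discrete, with $\pi_0$ equal to $\Kyp N'$. Under these
identifications the map in the theorem is the identity of $\Kyp N'$.

\emph{Step 3: pullback.} Let $\pi=\pi_a$ with $a\colon Q\to Q'$. Let $M$ be a
good object on $P\bs G/Q'$, and let $N\in\Ff_{P,Q}$. By Lemma \ref{lem:strata},
$\pi_*N\in\Ff_{P,Q'}$. So $\Map(\pi^*M,N)=\Map(M,\pi_*N)$ is discrete. Consider
the square
\[
\begin{tikzcd}
\Hom(\pi^*M,N) \arrow[r,"\Kyp"] \arrow[d,"u\,\mapsto\,\pi_*u\circ\eta"']
& \Hom(\Kyp\pi^*M,\Kyp N) \arrow[d,"g\,\mapsto\,\Res g\circ\Kyp(\eta)"]\\
\Hom(M,\pi_*N) \arrow[r,"\Kyp"] & \Hom(\Kyp M,\Res\Kyp N).
\end{tikzcd}
\]
It commutes because $\Kyp$ is a functor. The left map is bijective by
adjunction, the right map by Lemma \ref{lem:K}, and the bottom map because $M$
is good. Hence $\pi^*M$ is good.

\emph{Step 4: pushforward.} Let $M$ be a good object on $P\bs G/Q$, and let
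$N\in\Ff_{P,Q'}$. By Lemma \ref{lem:strata}, $\pi^!N\in\Ff_{P,Q}$. So
$\Map(\pi_*M,N)=\Map(M,\pi^!N)$ is discrete. The square
\[
\begin{tikzcd}
\Hom(M,\pi^!N) \arrow[r,"\Kyp"] \arrow[d,"u\,\mapsto\,\varepsilon\circ\pi_*u"']
& \Hom(\Kyp M,\Kyp\pi^!N) \arrow[d,"g\,\mapsto\,\Kyp(\varepsilon)\circ\Res g"]\\
\Hom(\pi_*M,N) \arrow[r,"\Kyp"] & \Hom(\Res\Kyp M,\Kyp N)
\end{tikzcd}
\]
commutes as well. The left map is bijective by adjunction, the right map by
Lemma \ref{lem:K}, and the top map because $M$ is good. Hence $\pi_*M$ is good.
\end{proof}

\subsection{The equivalence}\label{sec:equivalence}
Let $\Aa$ be an ordinary additive category. We use two general facts.
\begin{enumerate}
\item[(C1)] For every stable $\infty$-category $\Cc$, restriction is an
equivalence from exact functors $\Ch^b(\Aa)\to\Cc$ to additive functors
$\Aa\to\Cc$; see \cite[\S7.4]{BCKW19} and also \cite{LMRSW24}.
\item[(C2)] If $\Aa$ is idempotent complete, then so is $\Ch^b(\Aa)$; see
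\cite[Theorem 2.8]{BS01}.
\end{enumerate}

\begin{theorem}\label{thm:equivalence}
The functor $\Kyp$ restricts to an equivalence
$\Hh^\pure_{P,Q}\to\SBim_{P,Q}$. This extends uniquely to an exact functor
\[
\Hh_{P,Q}\longrightarrow\Ch^b(\SBim_{P,Q}),
\]
which is an equivalence and respects the $\Gamma$-gradings.
\end{theorem}

\begin{proof}
Put $\Aa=\Hh^\pure_{P,Q}$. By Proposition \ref{prop:generation} and Theorem
\ref{thm:erweiterung}, mapping spectra between objects of $\Aa$ are discrete and
$\Kyp$ is fully faithful on $\Aa$. In particular $\Aa$ is an ordinary additive
category. It is idempotent complete, so its essential image is closed under
summands. We have $\Kyp\delta=R_P$, $\Kyp\pi_*=\Res\Kyp$ and
$\Kyp\pi^*\cong\Ind\Kyp$. Comparing the definitions, we see that the essential
image is $\SBim_{P,Q}$.

By (C1), the inclusion of $\Aa$ extends to an exact functor
$\Ch^b(\Aa)\to\Hh_{P,Q}$. For objects of $\Aa$, the mapping spectra on both
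sides are discrete with the same $\pi_0$. These objects generate $\Ch^b(\Aa)$
under shifts and cones, so the functor is fully faithful. Its image is thick by
(C2), and so equals $\Hh_{P,Q}$ by Proposition \ref{prop:generation}. Thus
\[
\Hh_{P,Q}\simeq\Ch^b(\Hh^\pure_{P,Q})\simeq\Ch^b(\SBim_{P,Q}).
\]
Uniqueness follows from (C1). The gradings match because they do on $\Aa$.
\end{proof}

By uniqueness, this is the functor that \cite{EE25} constructs from the weight
complex.

\subsection{Convolution}\label{sec:convolution}
For parabolics $P,Q,S$, let $p_1$, $p_2$ and $m$ be the two projections and the
multiplication map from $P\bs G\times^QG/S$ to $P\bs G/Q$, $Q\bs G/S$ and
$P\bs G/S$. Convolution is defined by
\[
M*N=m_!(p_1^*M\otimes p_2^*N).
\]
Through the six functor formalism, it makes the sum of all the categories
$\DK(P\bs G/Q)$ monoidal, with unit $\bigoplus_P\delta_P$. Products with
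unequal middle parabolics are zero.

The map $m$ is proper on bounded supports, so
$\Kyp(M*N)=\Hom(\un,p_1^*M\otimes p_2^*N)$. Define
\[
\mu_{M,N}\colon\Kyp(M)\otimes_{R_Q}\Kyp(N)\longrightarrow\Kyp(M*N),
\qquad x\otimes y\longmapsto p_1^*x\otimes p_2^*y.
\]
This is $R_Q$-balanced, because $p_1$ and $p_2$ induce the same map to $\pt/Q$.
It is associative, because both bracketings of $x\otimes y\otimes z$ give
$p_1^*x\otimes p_2^*y\otimes p_3^*z$ on the triple twisted product. It is unital
with respect to $\Kyp(\delta_Q)=R_Q$.

\begin{theorem}\label{thm:monoidal}
If $M$ and $N$ are pure, then $M*N$ is pure and $\mu_{M,N}$ is bijective. The
equivalences of Theorem \ref{thm:equivalence} form a monoidal equivalence
\[
\bigoplus_{P,Q}\Hh_{P,Q}\xrightarrow{\ \sim\ }\bigoplus_{P,Q}\Ch^b(\SBim_{P,Q}).
\]
\end{theorem}

\begin{proof}
Fix $M\in\Hh^\pure_{P,Q}$. The first assertion is clear for $N=\delta_Q$, and it
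passes to sums and summands. An arrow $S\to S'$ also induces a map
$\pi\colon P\bs G\times^QG/S\to P\bs G\times^QG/S'$. This map commutes with
$p_1$ and forms Cartesian squares with $p_2$ and with $m$. For $N$ on $Q\bs G/S$
and $N'$ on $Q\bs G/S'$, proper base change and the projection formula give
\begin{equation}\label{eq:module}
M*\pi_*N\cong\pi_*(M*N),\qquad M*\pi^*N'\cong\pi^*(M*N').
\end{equation}
These isomorphisms are the usual exchange maps, so they are compatible with
pulling back and tensoring maps out of $\un$. The first one therefore identifies
$\mu_{M,\pi_*N}$ with $\Res\mu_{M,N}$. Under the second,
$\mu(x\otimes\pi^*y)=\pi^*\mu(x\otimes y)$, so Lemma \ref{lem:K} identifies
$\mu_{M,\pi^*N'}$ with $\Ind\mu_{M,N'}$. The first assertion follows by
induction on the construction of $N$.

Consequently $\Hh^\pure_\tot=\bigoplus\Hh^\pure_{P,Q}$ is a monoidal
subcategory. By Proposition \ref{prop:generation}, so is
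$\Hh_\tot=\bigoplus\Hh_{P,Q}$. The pair $(\Kyp,\mu)$ is a monoidal equivalence
of ordinary categories from $\Hh^\pure_\tot$ to $\bigoplus\SBim_{P,Q}$. Applying
(C1) in each variable shows that monoidal structures and monoidal functors
extend uniquely from an additive category to $\Ch^b$, with products exact in
each variable. As $\Hh_\tot\simeq\Ch^b(\Hh^\pure_\tot)$, the second assertion
follows.
\end{proof}

\subsection{Comparison with the original formulation}
For $P_1,P_2\subset Q$ and $\gamma\in\Gamma$, let $E$ be the constant motive on
the closed substack $P_1\bs Q\dot\gamma Q/P_2$ of $P_1\bs G/P_2$. Call such
objects \emph{elementary}. By (K3), $\Kyp(E)=K_0(P_1\bs Q\dot\gamma Q/P_2)$.

The Bott--Samelson bimodules of \cite[\S4.3]{EE25} are the tensor products of
the bimodules $\Kyp(E)$. The Bott--Samelson motives of \cite[\S5.4]{EE25} are
the pushforwards of $\un$ from twisted products of the spaces $Q\dot\gamma Q$.
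By proper base change, they are the convolution products of elementary objects.

\begin{proposition}\label{prop:comparison}
The pure objects are the summands of finite sums of Bott--Samelson motives. The
objects of $\SBim_{P,Q}$ are the summands of finite sums of Bott--Samelson
bimodules.
\end{proposition}

\begin{proof}
Put $Q_\gamma=Q\cap\dot\gamma Q\dot\gamma^{-1}$. Push and pull $\delta_{P_1}$
along the arrows
\[
P_1\longrightarrow Q\longleftarrow Q_\gamma\xrightarrow{\ \gamma\ }Q\longleftarrow P_2,
\]
where the unlabelled ones are inclusions. This produces in turn the constant
motives on $Q/Q$, $Q/Q_\gamma$, $Q\dot\gamma Q/Q$ and $Q\dot\gamma Q/P_2$. So
$E$ is pure. By Theorem \ref{thm:monoidal}, all Bott--Samelson motives are pure.

Conversely, $\delta_P$ is elementary. Let $a$ be an inclusion or an arrow
$B\to B$. Then $\pi_{a,*}\delta$ and $\pi_a^*\delta$ are elementary, and by
\eqref{eq:module} the functors $\pi_{a,*}$ and $\pi_a^*$ are convolution with
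these objects. For a general arrow $a\colon Q\to Q'$, write
$\pi_a\rho=\rho'\tau$. Here $\rho$ and $\rho'$ come from $B\subset Q$ and
$B\subset Q'$, and $\tau$ comes from an arrow $B\to B$. The object $\rho_*\un$
is a nonzero sum of copies of $\un$, so the identity functor is a summand of
$\rho_*\rho^*$. Hence $\pi_{a,*}$ is a summand of $\rho'_*\tau_*\rho^*$, and
$\pi_a^*$ is a summand of $\rho_*\tau^*\rho'^*$. This proves the first claim.
The second follows by applying the monoidal equivalence $\Kyp$.
\end{proof}

\begin{remark}\label{rem:hypothesis}
Suppose that arbitrary parabolics $Q$ are allowed in the definitions. The
theorem of \cite[\S5.8]{EE25} includes the monoidality of $\Kyp$. Applied to the
constant motives on $B\bs Q/Q$ and $Q\bs Q/B$, monoidality gives
$K_0(B\bs Q/B)\cong R\otimes_{R_Q}R$. This bimodule is cyclic, so the ring map
$R\otimes R\to K_0(B\bs Q/B)$ is onto. Taking determinants shows that
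$X\to\operatorname{Pic}(Q/B)$ is onto, which means that $Q$ is admissible. Thus
that theorem can hold only if all parabolics are admissible.

This condition does not follow from the freeness of $\pi_1(G)$, even together
with (A1) and (A2). Let $G$ be the loop group of $G_2$ extended by loop
rotation, so that $\pi_1(G)=\Z$. Let $\alpha_1$ be the short simple root of
$G_2$ and $\alpha_2$ the long one. Then
$\alpha_0^\vee=-\alpha_1^\vee-2\alpha_2^\vee$. The parabolic $Q$ with simple
roots $\alpha_0,\alpha_1$ is not admissible, since its Levi factor has derived
group $\mathrm{SO}_4$.

In this example $\Kyp$ is not even essentially surjective from pure objects to
Soergel bimodules for the pair $(B,B)$. Take $t\in T$ with
$\alpha_0(t)=\alpha_1(t)=-1$. Its stabilizer in $W_Q$ is $\{1,s_0s_1\}$, and
$s_0s_1$ has eigenvalues $-1,-1,1$ on the tangent space. So the fibre of
$T\to T/W_Q$ through $t$ consists of two points of length $3$, whereas the
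generic fibre has length $4$. Hence $R\otimes_{R_Q}R$ is not projective as a
left $R$-module. But Bott--Samelson varieties are cellular, so their
$T$-equivariant $K_0$ is free over $R$.
\end{remark}

\end{document}
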